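# Compact Bonnet Surfaces in 4-Dimensional Space Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every compact Riemann surface of positive genus admits, in every 4-dimensional space form, two real analytic conformal embeddings with the same metric and the same mean curvature, whose images are not congruent. The restriction on the genus is necessary. Immersed Bonnet spheres do exist, however, and we determine their normal Euler numbers. We also construct embedded tori in $\mathbb R^4$ with exactly three Bonnet mates, which shows that the bound of Polymerakis and Vlachos is sharp.

## 1. Introduction

A question going back to Bonnet [B] asks whether the metric and the mean curvature suffice to determine a surface. Lawson and Tribuzy [LT] proved that a compact surface of nonconstant mean curvature in a 3-dimensional space form has at most one Bonnet mate, and that a sphere has none. They asked whether compact Bonnet pairs exist. In $\mathbb R^3$ the answer was given by Bobenko, Hoffmann and Sageman-Furnas [BHS], who found real analytic immersed Bonnet tori. In $\mathbb S^3$, examples are provided by helicoidal tori, as observed by Springborn (see [HMW]). The case of higher genus in $\mathbb R^3$ is recorded as open in [HPSS].

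Let $\mathbb Q^4_c$ be the complete, simply-connected 4-dimensional space form of curvature $c$. Following [PV], we say that two isometric immersions of an oriented surface into $\mathbb Q^4_c$ have *the same mean curvature* if some parallel isometry of their normal bundles carries one mean curvature vector field to the other. If they do not differ by an ambient isometry, they form a *Bonnet pair*, and each is a *Bonnet mate* of the other.

Polymerakis and Vlachos [PV] showed that a compact surface has at most three Bonnet mates, provided that neither of its Gauss lifts is vertically harmonic. In $\mathbb R^4$, this condition means that neither component of the Gauss map is harmonic. Polymerakis [P] introduced isotropically isothermic surfaces, determined the moduli spaces of simply-connected surfaces, and gave conditions under which a compact surface has no mate. These results restrict compact Bonnet surfaces, but they do not tell which ones exist. We know of no earlier example of genus different from one.

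Our main result shows that in positive genus neither embeddedness, nor analyticity, nor the conformal type is an obstruction.

**Theorem 1.** *Let $M$ be a compact Riemann surface of positive genus and $c\in\mathbb R$. There exist real analytic conformal embeddings $f_+,f_-\colon M\to\mathbb Q^4_c$ that form a Bonnet pair. Their images lie in no totally umbilical hypersurface, and no isometry of $\mathbb Q^4_c$ maps $f_-(M)$ onto $f_+(M)$.*

The next result settles the case of genus zero, where the situation differs from the one in [LT].

**Theorem 2.** *There exists an immersion $\mathbb S^2\to\mathbb Q^4_c$ with normal Euler number $\chi_N$ that admits a Bonnet mate if and only if $\chi_N$ is even and $|\chi_N|\ge4$. In this case both surfaces can be chosen real analytic. In particular, an embedded sphere has no Bonnet mate.*

Thus, a compact Riemann surface carries an embedded Bonnet surface in $\mathbb Q^4_c$ precisely when its genus is positive. Our last result shows that the bound in [PV] cannot be improved.

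**Theorem 3.** *There exists a real analytic embedded torus in $\mathbb R^4$ that has exactly three Bonnet mates, and such that neither component of its Gauss map is harmonic. The three mates are also embedded.*

We do not know whether three mates can occur in higher genus.

The proofs rest on the quaternionic equation $dA\wedge dF=0$, where $A$ maps into $\mathbb R^3$ and $F$ into $\mathbb R^4$. A solution without periods gives Bonnet pairs in all space forms by an explicit formula. This is a 4-dimensional counterpart of the construction of Kamberov, Pedit and Pinkall [KPP]; see also [BHPS]. The advantage of codimension two is that $A$ can be prescribed, up to finitely many conditions, while $F$ solves a linear elliptic system. The linearized problem is surjective as soon as $F$ fails, locally, to be strongly isotropically isothermic in the sense of [P].

We first find solutions among the rotational surfaces of Moore [M], and we raise the genus by connected sums. We then apply the corrugations of Nash [N] and Kuiper [K] to $A$, and show that $F$ follows and remains embedded. The conformal type is fixed by a degree argument due to Garsia [G].

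The paper is organized as follows. Section 2 contains preliminaries, and Section 3 the formula for Bonnet pairs. In Section 4 we study rotational surfaces and prove Theorems 2 and 3. Section 5 treats the linearized problem and connected sums. Theorem 1 is proved in Section 6.

## 2. Preliminaries

Throughout, $M$ is a compact, connected, oriented surface. We identify $\mathbb R^4$ with the quaternions $\mathbb H$, and $\mathbb C$ with $\operatorname{span}\{1,i\}$, so that $\bar zj=jz$. We realize $\mathbb Q^4_c$ as $\{q\in\mathbb H:1+c|q|^2>0\}$ with the metric $4|dq|^2/(1+c|q|^2)^2$, adding the point at infinity if $c>0$. A surface is called *full* if it lies in no hyperplane and no round hypersphere of $\mathbb H$. This property is stable under $C^0$-small perturbations.

Let $F\colon M\to\mathbb H$ be an immersion with induced complex structure $J$. There are unit imaginary quaternions $N,R$ such that (cf. [BFLPP])
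$$dF\circ J=N\,dF=dF\,R .$$
Up to sign, they are the two components of the Gauss map. In a holomorphic coordinate $x+iy$, the normal plane is $N^\perp F_x=F_xR^\perp$, where the complements are taken in $\operatorname{Im}\mathbb H$. Left multiplication by $N$ makes the normal bundle a complex line bundle. The normal vector field
$$\Psi=(F_{xx}-F_{yy}-2NF_{xy})^\perp$$
represents one of the two isotropic parts of the Hopf differential. It depends only on the traceless second fundamental form. Hence it is the same for all the above metrics, and it is carried along by orientation-preserving Möbius transformations.

A closed disc $D\subset M$ is called a *negative disc* for $F$ if $\Psi$ has no zeros on $\partial D$ and has negative winding number along $\partial D$, with respect to a coordinate and a trivialization over $D$. This property persists under regular homotopies that are $C^2$-small near $\partial D$.

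**Lemma 4.** *Let $D$ be a negative disc for $F$. If $B\colon\operatorname{int}D\to\operatorname{Im}\mathbb H$ satisfies $dF\wedge dB=0$, then $B$ is constant.*

*Proof.* The equation reads $B_y=RB_x$. Since $B_y$ is imaginary, $B_x$ is a section of $R^\perp$. We regard $R^\perp$ as a complex line bundle by left multiplication by $R$, with the connection $\nabla$ induced by projection. The components of $B_{xy}=B_{yx}$ in $R^\perp$ and along $R$ are
$$\nabla_yB_x=R\,\nabla_xB_x,\qquad\langle B_x,R_y+RR_x\rangle=0 .$$
Differentiating $F_y=F_xR$, and using $\xi R=-N\xi$ for normal vectors $\xi$, we find $F_x(R_y+RR_x)=-\Psi$.

Thus $B_x$ is a holomorphic section which is orthogonal to $F_x^{-1}\Psi$. If $B_x\not\equiv0$, its zeros are isolated and have positive index. On a circle close to $\partial D$ that avoids them, $B_x$ has the same winding number as $\Psi$. This is a contradiction. ∎

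**Lemma 5.** *Let $f,\tilde f\colon M\to\mathbb Q^4_c$ be immersions, and $T\colon f^*T\mathbb Q^4_c\to\tilde f^*T\mathbb Q^4_c$ an orientation-preserving bundle isometry with $d\tilde f=T\,df$.*

*(i) Assume that $T^{-1}\circ\nabla\circ T=\nabla+\alpha$, where $\alpha$ is an $\operatorname{Im}\mathbb H$-valued 1-form acting by left multiplication. Then $T$ restricts to a parallel isometry of the normal bundles that preserves the mean curvature vector field $H$ and $\Psi$. For right multiplication the same holds, apart from the assertion about $\Psi$.*

*(ii) Assume that $T$ restricts to a parallel isometry of the normal bundles that preserves $H$, and that $H\not\equiv0$. If $\tilde f=\tau\circ f$ for an orientation-preserving isometry $\tau$, then $T=\tau_*$.*

*Proof.* (i) Since $\nabla$ is torsion-free, $\alpha\wedge df=0$, that is, $\alpha_y=\alpha_xN$. Hence $\alpha$ takes values in $N^\perp$, and so it interchanges the tangent and the normal plane. Therefore the normal connections correspond under $T$, and the second fundamental forms differ by $\alpha(X)df(Y)$. Since $\alpha_yf_y=-\alpha_xf_x$ and $N\alpha_xf_y=\alpha_xf_x$, this difference contributes neither to $H$ nor to $\Psi$. The case of right multiplication follows by conjugation.

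(ii) The map $\tau_*^{-1}T$ is the identity on the tangent bundle and a rotation by a constant angle on the normal bundle. It fixes $H$, so the angle is zero. ∎

## 3. Exact Pairs and Bonnet Mates

For maps $A\colon M\to\operatorname{Im}\mathbb H$ and $F\colon M\to\mathbb H$ we have
$$d(dA\,F)=-dA\wedge dF,\qquad d(\bar F\,dA\,F)=-2\operatorname{Im}(\bar F\,dA\wedge dF).\tag{1}$$
We call $(A,F)$ an *exact pair* if $F$ is an immersion, $A$ is nonconstant, and both $dA\,F$ and $\bar F\,dA\,F$ are exact. In particular, $dA\wedge dF=0$. Writing $dG=-dA\,F$ and $dC=\bar F\,dA\,F$ with $C$ imaginary, we obtain a nonconstant skew-Hermitian matrix
$$S=\begin{pmatrix}A&G\\-\bar G&C\end{pmatrix}\quad\text{with}\quad dS\begin{pmatrix}F\\1\end{pmatrix}=0 .$$
Conversely, every such matrix comes from an exact pair. If $m\in GL(2,\mathbb H)$ acts on $F$ as a Möbius transformation, we may replace $S$ by $(m^{-1})^*Sm^{-1}$. Thus the immersions that belong to exact pairs form a Möbius invariant class.

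**Proposition 6.** *Let $(A,F)$ be an exact pair such that $F$ is full and $F(M)$ lies in a small convex ball of $\mathbb Q^4_c$ about $0$. For small $\varepsilon>0$, the maps*
$$f_\pm=\big(F\pm\varepsilon(AF+G)\big)\big(1\pm\varepsilon c\,(C-\bar GF)\big)^{-1}\tag{2}$$
*form a Bonnet pair in $\mathbb Q^4_c$. They induce the same conformal structure as $F$, and $\Psi(f_+)$ and $\Psi(f_-)$ have the same zeros.*

*Proof.* Set $X=\operatorname{diag}(1,c)S$ and $w=(F,1)^t$. Then $f_\pm$ is the quotient of the entries of $w_\pm=(1\pm\varepsilon X)w$. Since $dX\,w=0$, we have $dw_\pm=(1\pm\varepsilon X)dw$. So at each point $df_\pm$ is the image of $dF$ under a Möbius transformation, and $f_\pm$ is conformal to $F$.

The matrix $U=(1+\varepsilon X)(1-\varepsilon X)^{-1}$ acts at each point of $M$ as an orientation-preserving isometry of $\mathbb Q^4_c$. Indeed, for $c\ne0$ it is unitary for the Hermitian form $\operatorname{diag}(c,1)$, and for $c=0$ it acts as $q\mapsto\lambda q+b$ with $|\lambda|=1$. We have $f_+=U\cdot f_-$, and
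$$Y=U^{-1}dU=2\varepsilon(1+\varepsilon X)^{-1}dX\,(1-\varepsilon X)^{-1}$$
annihilates $w_-$. Hence the Killing field corresponding to $Y$ is
$$q\mapsto Y_{11}q+Y_{12}-q(Y_{21}q+Y_{22})=(Y_{11}-qY_{21})(q-f_-).$$
It vanishes at $f_-$. Its derivative there is left multiplication by $\alpha=Y_{11}-f_-Y_{21}$, which is imaginary because this derivative is skew-symmetric. It follows that $T=U_*$ satisfies $df_+=T\,df_-$ and $T^{-1}\circ\nabla\circ T=\nabla+\alpha$. By Lemma 5(i), the surfaces $f_\pm$ are isometric, have the same mean curvature, and $T$ preserves $\Psi$. A Killing field is determined by its 1-jet and $A$ is nonconstant, so $\alpha\not\equiv0$.

Suppose that $f_+=\tau_\varepsilon\circ f_-$ along a sequence $\varepsilon\to0$. Since $F$ is full, $\tau_\varepsilon$ tends to the identity, and so it preserves orientation. A compact surface in a small convex ball is not minimal. Lemma 5(ii) then gives $T=(\tau_\varepsilon)_*$ and $\alpha\equiv0$, a contradiction. ∎

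For $c=0$, formula (2) says that $df_\pm=(1\pm\varepsilon A)dF$.

## 4. Rotational Surfaces

For an integer $\ell\ge2$ and a plane curve $(x(t),y(t))$ with $x>0$, consider
$$F=xe^{i\theta}+ye^{-i\ell\theta}k,\qquad A=hi+re^{-i(\ell-1)\theta}j,\tag{3}$$
where $h,r$ are real functions of $t$. These maps are equivariant: with $u_\pm=e^{i(\ell\pm1)\theta/2}$ we have $F=\bar u_-F|_{\theta=0}\,u_+$ and $A=\bar u_-A|_{\theta=0}\,u_-$. At $\theta=0$, the equation $dA\wedge dF=0$ reads
$$(h'i+r'j)(xi+\ell yj)=-(\ell-1)rk\,(x'+y'k).$$
Setting $W=x^2+\ell^2y^2$, we see that it is equivalent to
$$\frac{dr}{r}=(\ell-1)\frac{x\,dx-\ell y\,dy}{W},\qquad dh=-(\ell-1)\,r\,\frac{x\,dy+\ell y\,dx}{W}.\tag{4}$$

### 4.1. Spheres

*Proof of Theorem 2.* By Whitney's formula, $\chi_N$ is even, and it vanishes for embeddings. Let $f,\tilde f$ be a Bonnet pair. After a reflection, we may assume that the isometry $T$ of the normal bundles preserves orientation. By the Codazzi equation, the difference of the Hopf differentials under $T$ is holomorphic (cf. [PV]). It is nonzero, since the surfaces are not congruent. Its isotropic parts are holomorphic sections of line bundles of degrees $-4\pm\chi_N$. Hence $|\chi_N|\ge4$.

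Conversely, on $\mathbb S^2=\{(\zeta,s)\in\mathbb C\times\mathbb R:|\zeta|^2+s^2=1\}$ put
$$F=\zeta+s\bar\zeta^{\ell}k,\qquad A=h(s)i+u(s)\bar\zeta^{\ell-1}j .$$
Then $F$ is an immersion. These maps have the form (3) with $x^2=1-s^2$, $y=x^\ell s$ and $r=x^{\ell-1}u$, and (4) becomes
$$h'=-(\ell-1)\,u\,\frac{x^{2\ell-4}(x^2-2\ell s^2)}{1+\ell^2s^2x^{2\ell-2}},\qquad u'=\ell sh'.$$
The coefficients are analytic on $[-1,1]$. A solution with $u>0$ therefore gives an analytic pair on $\mathbb S^2$, which is exact by (1).

The normal component of the constant vector $k$ vanishes precisely at the $2\ell$ points where $s=0$ and $\zeta^{2\ell}=1$. Near $\zeta=1$ it equals $s-\ell\theta j$ to first order, so this zero is nondegenerate. The symmetry $\theta\mapsto\theta+\pi/\ell$ shows that all the zeros have the same index. Thus $|\chi_N|=2\ell$, and in particular $F$ is full. After rescaling $F$, Proposition 6 gives an analytic Bonnet pair close to $F$. A reflection changes the sign of $\chi_N$. ∎

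### 4.2. Tori

From now on $\ell=2$. A computation like the one above shows that $B=\kappa i+\rho e^{-3i\theta}j$ satisfies $dF\wedge dB=0$ if
$$\rho=\frac1{rW},\qquad d\kappa=-3\rho\,\frac{x\,dy-2y\,dx}{W}.$$
Moreover, the $i$-component of $\bar F\,dA\,F$ is
$$d\hat h=(x^2-y^2)\,dh+2xy\,dr .$$
Let $\varpi=(x\,dx-2y\,dy)/W$, so that $dr/r=\varpi$ and $d\varpi=12xyW^{-2}\,dx\wedge dy$. For a closed curve with a base point, at which we set $r=1$, consider the four periods
$$\oint\varpi,\qquad\oint dh,\qquad\oint d\hat h,\qquad\oint d\kappa.\tag{5}$$

**Lemma 7.** *There is a smooth simple closed curve in $\{x>0\}$ that contains a segment of the $x$-axis and for which the periods (5) vanish. There are also real analytic simple closed curves with vanishing periods, arbitrarily $C^\infty$-close to a fixed compact family of simple closed curves that contain such a segment.*

*Proof.* The form $d\varpi$ has the sign of $y$. By Stokes' theorem, we can choose a positively oriented simple closed curve $\gamma$ with $\oint_\gamma\varpi=0$ that contains a segment of the axis and encloses another one. For instance, round the corners of the boundary of $[1,3]\times[0,a]\cup[2,4]\times[-b,0]$ and adjust $b$.

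Take five disjoint circles $O_m$, disjoint from $\gamma$, with centers $(x_m,0)$ and radii $\delta x_m$, where $\delta$ is small and $x_1<x_2<x_3$. Let $O_1,O_3,O_4$ lie outside $\gamma$, and set $\epsilon_m=1$ for them. Let $O_2,O_5$ lie inside, and set $\epsilon_m=-1$. Join the circles to $\gamma$ by disjoint simple arcs that stay away from part of the segment. Consider the closed curve that follows $\gamma$ and makes five excursions, each going out along an arc, around $O_m$ with orientation $\epsilon_m$, and back along the arc.

By symmetry, $\oint_{O_m}\varpi=0$. Hence the first period vanishes, and the two passages along each arc cancel in the other three. Let $r_m$ be the value of $r$ at the leftmost point of $O_m$. By homogeneity, the last three periods are
$$P+\sum_{m=1}^5\epsilon_m\big(r_m\,p,\;\;r_mx_m^2\,p',\;\;r_m^{-1}x_m^{-2}\,p''\big),\tag{6}$$
where $P\in\mathbb R^3$ is the contribution of $\gamma$, and $p,p',p''$ depend only on $\delta$.

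These three numbers are nonzero for small $\delta$. Indeed, on the circle of radius $\delta$ about $(1,0)$ we have $r=\mathrm{const}\cdot x\,(1+O(\delta^2))$. Up to nonzero factors and errors $O(\delta^2)$, the integrands are
$$dy+2x^{-1}y\,dx,\qquad x^2dy,\qquad x^{-4}dy-2x^{-5}y\,dx,$$
and their exterior derivatives do not vanish at $(1,0)$.

The numbers $r_m>0$ can be prescribed independently. To see this, surround $O_m$ closely by an eccentric circle along which $\varpi$ has nonzero integral. Let the $m$-th arc spiral through an arbitrary real angle in a thin neighbourhood of this circle, while its endpoint slides along $O_m$. Then $\log r_m$ varies continuously and is unbounded in both directions.

Put $\mathbf u=(r_1,r_2,r_3,r_4^{-1},r_5^{-1})$. Then (6) is the sum of $P$, a linear map $L(\mathbf u)$, and a linear function of the reciprocals of the entries of $\mathbf u$. By the choice of the signs and of the order of the centers, $L\colon\mathbb R^5\to\mathbb R^3$ is onto, and its kernel contains a vector $\mathbf u_0$ with positive entries. Near large multiples of $\mathbf u_0$, the reciprocal terms are $C^1$-small. Hence (6) has a zero at which it is a submersion.

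Fix arcs that realize this zero. A small bump on the $m$-th arc, placed off the axis, changes $r_m$ to first order. A bump on $\gamma$ changes the first period to first order. So our curve belongs to a four-parameter family on which the period map (5) is a diffeomorphism onto a neighbourhood of $0$.

Now replace each doubled arc by two nearby parallel arcs and round the corners. This gives a family of smooth simple closed curves whose period map is uniformly close to the previous one. By Brouwer's theorem, it has a zero. The same holds after truncating the Fourier series of these curves at a sufficiently high order. ∎

For a curve as in Lemma 7, $F$ is an embedded torus, because $F$ determines $x,\theta$ and $y$. The maps $A$ and $B$ are well defined on it, and $A$ is an immersion. The forms
$$dA\,F,\qquad dF\,B,\qquad A\,dF\,B,\qquad\bar F\,dA\,F$$
are closed and equivariant, so their periods are fixed by the respective circle actions. For the first three forms the action has weights $1$ and $-2$, and fixes only $0$. For the last one it fixes $\mathbb Ri$, and $\oint d\hat h=0$. Hence all four forms are exact.

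*Proof of Theorem 3.* Take an analytic curve from Lemma 7. The four forms
$$(1\pm\varepsilon A)\,dF\,(1\pm\varepsilon B),$$
with independent signs, are exact. For small $\varepsilon$, their primitives are analytic embeddings close to $F$. Any two of them are related by $d\tilde f=\lambda\,df\,\mu$, where $\lambda,\mu$ are unit quaternions, not both constant. Changing one sign at a time, we see from Lemma 5(i) that they are isometric and have the same mean curvature.

A congruence between two of them would be close to the identity, since $F(M)$ spans $\mathbb R^4$. By Lemma 5(ii), the map $\xi\mapsto\lambda\xi\mu$ would then be constant, which is false.

If the profile curve contains a segment of the axis, then $N$ and $R$ are constant on an open set. Neither is constant on $M$, because $\mathbb C^2$ contains no compact complex curve. Harmonic maps into the sphere are analytic, so neither $N$ nor $R$ is harmonic. This is an open condition, and it therefore holds for our analytic tori. By the theorem of [PV] quoted in the introduction, there are no further mates. ∎

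We call $A\colon M\to\operatorname{Im}\mathbb H$ *admissible* if it is an immersion apart from finitely many branch points, near each of which $A=\mathrm{const}+j\zeta^m$ in some positively oriented complex coordinate $\zeta$. An exact pair $(A,F)$ is called a *model* if:

- $F$ is a full embedding with a negative disc $D$;
- $A$ is admissible, with $m=2$ at all branch points and no branch point in $D$;
- $A=\mathrm{const}+jz$ on some coordinate disc disjoint from $D$.

**Proposition 8.** *There exists a model of genus one, such that in addition $F=\mathrm{const}+z$ on the last-mentioned disc.*

*Proof.* Take the smooth curve of Lemma 7. Over the segment of the axis, (4) shows that $F=z$ and $A=\mathrm{const}+jz$ with $z=xe^{i\theta}$, after multiplying $A$ by a constant.

Choose a small disc in this planar annulus, and translate so that it is centered at $z=0$. There we replace $(A,F)$ by the pair (3), (4) associated with a graph $y=y(x)$. The function $y$ is taken small, supported in a compact subinterval of the open radius, and equal to $\varepsilon x^{-2}$ on a smaller interval. We choose the constants of integration so that $A$ is unchanged near the boundary. Near the center, $A$ is again of the form $\mathrm{const}+\mathrm{const}\cdot jz$, so the new pair is smooth.

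The new pair is exact, since the change took place in a disc, and $F$ is a full embedding. On an annulus we have $F=z+\varepsilon z^{-2}k$, so that $\Psi=24\varepsilon z^{-4}k^\perp$. Since $k^\perp$ has no zeros on the disc, a circle in this annulus bounds a negative disc. ∎

## 5. Surfaces of Higher Genus

### 5.1. The Linearized Problem

An admissible $A$ determines a smooth complex structure $J$ and a smooth unit imaginary $N$ by $dA\circ J=dA\,N$. The equation $dA\wedge dF=0$ is equivalent to
$$\bar\partial F:=\tfrac12(dF+N\,dF\circ J)=0 .$$
In particular, an immersed solution $F$ induces the complex structure $J$. The operator $\bar\partial$ is elliptic and, locally, of Cauchy–Riemann type, so its solutions have the unique continuation property. It takes values in the bundle $E$ of $\mathbb H$-valued 1-forms $\eta$ with $\eta\circ J=-N\eta$. Away from the branch points we identify $E$ with the $\mathbb H$-valued 2-forms by $\eta\mapsto dA\wedge\eta$.

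Let $(A,F)$ be a model of genus $g$. Fix a 2-form $\omega\ge0$, $\omega\not\equiv0$, supported in $\operatorname{int}D$. Fix also loops $\gamma_1,\dots,\gamma_{2g}$ in general position that form a homology basis, have connected complement, and avoid $D$ and the branch points. We study the system
$$d(A+v)\wedge dF=(a+Fb)\,\omega,\qquad\oint_{\gamma_m}d(A+v)\,F=0,\qquad\oint_{\gamma_m}\bar F\,d(A+v)\,F=0,\tag{7}$$
in the unknowns
$$F\in W^{1,4}(M,\mathbb H),\qquad v\in C_c^\infty(\operatorname{int}D,\operatorname{Im}\mathbb H),\qquad a\in\mathbb H,\qquad b\in\operatorname{Im}\mathbb H .$$
The first equation is regarded as an equation in $L^4(E)$. Near the branch points it means $\bar\partial F=0$. For small $v$, solutions are smooth.

The terms $a,b$ are only auxiliary. By (1) and Stokes' theorem, a solution satisfies
$$\int_M|a+Fb|^2\,\omega=\operatorname{Re}\int_M\overline{(a+Fb)}\;d(A+v)\wedge dF=0.\tag{8}$$
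Hence $a=b=0$, provided that $F$ is nonconstant where $\omega>0$.

Let $\Delta=\{|z|\le1\}$ be a holomorphic coordinate disc on which $N=i$, disjoint from $D$ and from the loops. For $u\in W^{1,4}$ write
$$u^{(n)}=\frac1{2\pi i}\oint_{|z|=1}z^{-n-1}u\,dz .$$

**Lemma 9.** *There is a finite-dimensional space $V$ of maps $v$ such that the linearization of (7) at $(F,0,0,0)$, with $v\in V$, is onto. This remains true if we add finitely many of the functionals $u\mapsto u^{(n)}$, $n\ge0$, of the variation $u$ of $F$. It also remains true if $F$ has a pole, and $A$ a branch point, at the center of $\Delta$.*

*Proof.* The operator $\bar\partial$ is Fredholm. It therefore suffices to show that a functional which annihilates the image, for all $v$, is zero. Such a functional consists of an $L^{4/3}$ section of the dual bundle and finitely many constants. Away from the branch points, the section acts on 2-forms by $\operatorname{Re}\int\bar\varphi\,(\cdot)$.

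Varying $u$, we find that $\varphi$ is smooth and $dA\wedge d\varphi=0$ on the connected complement of the loops, of $\Delta$, and of the branch points. On $\operatorname{int}D$, the equation $\varphi_y=N\varphi_x$ allows us to write $d\varphi=dF\,B$ with $B$ quaternionic, and then $dF\wedge dB=0$. Varying $v$ and integrating by parts, we obtain for every imaginary $v$
$$0=\operatorname{Re}(\bar\varphi_xvF_y-\bar\varphi_yvF_x)=\operatorname{Re}\big(\bar\varphi_x(vN+Nv)F_x\big)=-2\langle v,N\rangle|F_x|^2\operatorname{Re}B .$$
So $B$ is imaginary, and it is constant by Lemma 4. Thus $\varphi=a_0+FB$ on $\operatorname{int}D$ with $a_0$ constant. Varying $(a,b)$ in the direction $(a_0,B)$ gives $\int|\varphi|^2\omega=0$. By unique continuation, $\varphi=0$ almost everywhere outside $\Delta$.

Next, take $u$ supported near a generic point of $\gamma_m$. If $a_m\in\mathbb H$ and $b_m\in\operatorname{Im}\mathbb H$ are the constants attached to the periods along $\gamma_m$, we obtain
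$$\operatorname{Re}\oint_{\gamma_m}\overline{(a_m+2Fb_m)}\,dA\,u=0 .$$
Hence $a_m+2Fb_m$ vanishes on an arc, and so $a_m=b_m=0$.

Taking $u$ equal to a polynomial in $z$ on $\Delta$ shows that the constants attached to the $u^{(n)}$ vanish. Finally, $\bar\partial\colon W^{1,4}(\Delta)\to L^4(\Delta)$ is onto, so the section vanishes on $\Delta$ too. The values of $F$ on $\Delta$ enter neither the linearization nor this argument. ∎

### 5.2. Connected Sums

**Proposition 10.** *There exists a model of every genus $g\ge1$.*

*Proof.* We attach a handle to a given model $(A_1,F_1)$ on $M_1$. After rescaling and translating, $A_1=jz$ on a disc $|z|<4$ centered at a point $p_1$. There $F_1=\sum z^nc_n$ is holomorphic. Translating $F_1$ and multiplying it on the right by a constant, we may assume that $F_1=z+O(z^2)$.

Let $(A_0,F_0)$ be the model of Proposition 8 on a torus $M_2$. We normalize it so that $A_0=jw$ and $F_0=w$ on a disc $|w|<4$ centered at $p_2$. Define
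$$F_2=F_0^{-1},\qquad dA_2=3\bar F_0\,dA_0\,F_0 .$$
Then $(A_2,F_2)$ is an exact pair on $M_2\smallsetminus\{p_2\}$, and $F_2$ is an embedding with a negative disc. On $|w|<4$ we have $A_2=jw^3$ and $F_2=1/w$. On both surfaces we choose the loops outside the discs of radius $4$.

*The unknowns.* For $m=1,2$, let $u_m\in W^{1,4}(M_m,\mathbb H)$, and let $v_m,a_m,b_m$ be as in (7). Put
$$p_n=(F_1+u_1)^{(n)},\qquad q_n=u_2^{(n)},\qquad P_1(z)=\sum_{n\ge2}z^np_n,\qquad P_2(w)=\sum_{n\ge0}w^nq_n .$$
Let $\beta$ be a radial cutoff function that equals $1$ up to radius $2$ and vanishes beyond radius $3$. Let $M_m^\circ$ be $M_m$ without its open unit disc. For small $t>0$, define on $M_1^\circ$ and $M_2^\circ$, respectively,
$$\begin{aligned}A^1&=A_1+v_1+\sqrt t\,\beta\,j(t/z)^3,&F^1&=F_1+u_1+t\,\beta\,P_2(t/z),\\A^2&=A_2+v_2+\sqrt t\,\beta\,jw^{-1},&F^2&=F_2+u_2+t^{-1}\beta\,P_1(t/w).\end{aligned}$$
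On the neck $\{zw=t,\ |z|\le2,\ |w|\le2\}$ define
$$A=j(z+\sqrt t\,w^3),\qquad F=z+P_1(z)+tP_2(w).$$

*The equations.* We require that $(A^m,F^m)$ satisfy (7) on $M_m^\circ$, that $\bar\partial u_m=0$ on the unit discs, and that $u_1^{(0)}=u_1^{(1)}=0$. We also require that
$$t^{-2}\oint dA\,F=0,\qquad t^{-3}\oint\bar F\,dA\,F=0\tag{9}$$
around the neck.

On the neck, $dA=j(1-3t^{7/2}z^{-4})dz$. The Laurent coefficients $c_n$ of $F$ are $c_1=1$, $c_n=p_n$ for $n\ge2$, and $c_{-n}=t^{n+1}q_n$ for $n\ge0$. Using $\overline{z^nc_n}\,j=\bar c_njz^n$ and taking residues, we find that the left-hand sides of (9) equal
$$-2\pi\,kq_1+O(\sqrt t),\qquad-2\pi\big(2\operatorname{Im}(kq_2)+\bar q_0kq_1+\bar q_1kq_0\big)+O(\sqrt t).$$
The same error bounds hold for the derivatives with respect to the unknowns. The terms containing $\beta$ tend to zero as well.

So the system and its derivative extend continuously to $t=0$. There it decouples and is solved by setting all the unknowns equal to zero. Its linearization is onto by Lemma 9, applied with the functionals $u_1^{(0)},u_1^{(1)}$ on $M_1$ and $u_2^{(1)},u_2^{(2)}$ on $M_2$. The implicit function theorem gives solutions for small $t>0$, which tend to zero with $t$.

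*The glued pair.* For a solution, $u_m$ is holomorphic on the disc of radius $2$. Hence the pairs $(A^1,F^1)$, $(A,F)$ and $(\sqrt t\,A^2,tF^2)$ agree on the overlaps. They define a pair $(A,F)$ on $M_1\#M_2$. By (9), the boundary terms in Stokes' theorem on $M_m^\circ$ vanish, and (8) gives $a_m=b_m=0$. The loops generate the homology, so both forms in (1) are exact.

The map $A$ has acquired four simple branch points, all in the neck, where it is planar. By elliptic regularity, $F\to F_1$ and $F/t\to F_2$ smoothly on compact subsets of $M_1\smallsetminus\{p_1\}$ and $M_2\smallsetminus\{p_2\}$, respectively. In particular, $F$ is full and the negative disc in $M_1$ persists.

It remains to show that $F$ is an embedding. On the neck, $F_z=1+P_1'(z)-w^2P_2'(w)$. Hence there is $\delta>0$ such that, for small $t$,
$$|F_z-1|\le\tfrac1{10}\quad\text{and}\quad|F-z|\le\tfrac1{10}|z|\qquad\text{on }\ t\le|z|\le\delta .$$
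Thus $F$ embeds this annulus. On $M_2^\circ$ we have $|F|=O(t)$, while on $M_1\smallsetminus\{|z|<\delta\}$ the function $|F|$ is bounded below. Consequently, two points with the same image lie either both in the annulus, or both in a fixed compact subset of $M_1\smallsetminus\{p_1\}$, or both in a fixed compact subset of $M_2\smallsetminus\{p_2\}$. On each of these sets $F$ is an embedding for small $t$. ∎

## 6. Prescribing the Conformal Structure

Fix a model $(A_*,F_*)$ of genus $g$, together with $D$, $\omega$, the loops, and the space $V$ of Lemma 9. We append to the linearization of (7) the $L^2$-orthogonal projection $\Pi$ onto its finite-dimensional kernel, so that it becomes an isomorphism. All these data now remain fixed.

A continuous family of exact pairs $(A_s,F_s)$, with $s$ in a compact set, is called *regular* if:

- $A_s=A_*$ near the branch points of $A_*$, and $A_s$ is an immersion elsewhere;
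- $F_s$ is a full embedding for which $D$ is a negative disc;
- the linearization $\Lambda_s$ of (7) at $(A_s,F_s)$, with $\Pi$ appended, is an isomorphism.

Continuity refers to the $C^\infty$ topology. The constant family $(A_*,F_*)$ is regular.

### 6.1. Corrugations

**Lemma 11.** *There is an absolute constant $\delta>0$ with the following property. Let $(A_s,F_s)$ be a regular family, and let $(x,y)$ be smooth coordinates on a disc $O$ disjoint from $\partial D$ and from the branch points. Let $\eta_s\ge0$ be a continuous family in $C_c^\infty(O)$, supported in a fixed compact set, with $|\eta_sdx|\le\delta$ in the metric $|dA_s|^2$. Then there are regular families $(\hat A_s,\hat F_s)$ for which $|d\hat A_s|^2$ is arbitrarily close, uniformly, to $|dA_s|^2+\eta_s^2dx^2$.*

*Proof.* We omit the index $s$; all estimates are uniform in it. Kuiper's corrugation ([K]; see [CDS] for this form) provides a smooth $\operatorname{Im}\mathbb H$-valued map $\Gamma(p,\theta)$. It is $2\pi$-periodic in $\theta$, vanishes where $\eta=0$, depends continuously on the data, and satisfies
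$$|dA+\Gamma_\theta\,dx|^2=|dA|^2+\eta^2dx^2,\qquad|\Gamma_\theta\,dx|\le C_1|\eta\,dx|$$
with an absolute constant $C_1$. For large $n$ set
$$A^n=A+\tfrac1n\Gamma(p,nx),\qquad F^n=F+\tfrac1nA_y^{-1}\,\Gamma(p,nx)\,F_y .$$
Since
$$(A_x+\Gamma_\theta)F_y-A_y(F_x+A_y^{-1}\Gamma_\theta F_y)=0,$$
the form $dA^n\wedge dF^n$ is $O(1/n)$, and its derivatives of order $m$ are $O(n^{m-1})$. An integration by parts shows that the periods of $(A^n,F^n)$ in (7) are $O(1/n)$ too.

*Uniform invertibility.* Let $\Lambda^n$ be the linearization of (7) at $(A^n,F^n)$, with $\Pi$ appended. We claim that $\Lambda^n$ has a uniformly bounded inverse for large $n$.

Freezing $N$ on small discs and using the Calderón–Zygmund inequality, we obtain for the operator $\bar\partial$ of $A$ the estimate
$$\|du\|_{L^4}\le C_2\|\bar\partial u\|_{L^4}+C\|u\|_{L^4}.$$
Here the norms refer to a smooth metric compatible with $J$, and the constant $C_2$ is absolute. Under our identification, $dA^n\wedge du$ differs from $\bar\partial u$ pointwise by at most an absolute multiple of $\delta|du|$. For small $\delta$ this difference can be absorbed. Since $dA^n$ and $dF^n$ are bounded, we obtain for $\xi=(u,v,a,b)$
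$$\|\xi\|\le C\big(\|\Lambda^n\xi\|+\|u\|_{C^0}+|v|+|a|+|b|\big),\tag{10}$$
with $C$ independent of $n$. The same estimate holds along the segment from $\Lambda$ to $\Lambda^n$, so $\Lambda^n$ is Fredholm of index zero.

Suppose that $\|\xi_n\|=1$ and $\Lambda^n\xi_n\to0$. Passing to a subsequence, we may assume that the parameters $s$ converge, and that $\xi_n\to\xi$ weakly in $W^{1,4}$ and uniformly. Since $A^n\to A$ uniformly,
$$dA^n\wedge du_n=d(A^ndu_n)\longrightarrow dA\wedge du$$
as distributions. Moreover, $dF^n\to dF$ weakly, and $dA^n\to dA$ weakly along the loops. Thus $\Lambda\xi=0$, and so $\xi=0$. This contradicts (10) and proves the claim.

*The exact solution.* The system (7) is polynomial in the unknowns, with uniformly bounded coefficients. The contraction principle therefore gives a solution $(\hat F,v,a,b)$ for $A^n$, normalized by $\Pi(\hat F-F^n,v,a,b)=0$, with
$$\|\hat F-F^n\|_{W^{1,4}}+|v|=O(1/n).$$
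It depends continuously on $s$, and its linearization is invertible. By (8), $a=b=0$. We set $\hat A=A^n+v$, whose metric is as required.

*Embeddedness.* Let $e=\hat F-F^n$, so that $d\hat A\wedge de=-d\hat A\wedge dF^n$. About any point $p_0$ near $\operatorname{supp}\eta$, consider the rescaled map
$$p\mapsto n\big(e(p_0+p/n)-e(p_0)\big).$$
On the unit disc it solves a uniformly elliptic system, whose coefficients are bounded in $C^1$ and whose right-hand side is $O(1/n)$ in $C^1$. The $L^4$ norm of its differential is at most $Cn^{1/2}\|de\|_{L^4}=O(n^{-1/2})$. Interior estimates give $|de|=O(n^{-1/2})$. Away from $\operatorname{supp}\eta$, and in particular near $\partial D$, we have $\hat F\to F$ smoothly.

The metrics $|dA|^2$ and $|dF|^2$ are conformal, so $|F_y|/|A_y|$ is their ratio of lengths. Hence, for small $\delta$ and large $n$,
$$|d\hat F(X)-dF(X)|\le\tfrac12|dF(X)|\qquad\text{for all }X\in TM .$$
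It follows that $\hat F$ is an immersion, and that it is injective on discs of a radius independent of $n$. Since $\hat F\to F$ uniformly, $\hat F$ is a full embedding. The linear homotopy from $F$ to $\hat F$ is regular, so $D$ remains a negative disc. ∎

### 6.2. Analytic Surfaces

We give $M$ the real analytic structure determined by the complex structure of $A_*$.

**Lemma 12.** *Every regular family can be $C^\infty$-approximated by a continuous family of real analytic exact pairs, whose induced complex structures are real analytic.*

*Proof.* Near each branch point, $A_*=\mathrm{const}+j\zeta^2$ is analytic. We use Cartan's theorems [C]: a coherent analytic sheaf on $M$ is generated by its global sections and has vanishing first cohomology.

Consider the ideal sheaf generated by $|\zeta|^2$ at the branch points and by $1$ elsewhere. The sum $\varrho$ of the squares of finitely many global generators is analytic, positive off the branch points, and equal to $|\zeta|^4$ times a unit near them. By the vanishing of cohomology, there is an analytic $A^0\colon M\to\operatorname{Im}\mathbb H$ such that $A_*-A^0$ is divisible by $\varrho$ near the branch points. Hence
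$$A_s+v=A^0+\varrho\,\psi_{s,v},$$
with $\psi_{s,v}$ smooth and affine in $v\in V$. Apply to $\psi_{s,v}$ the heat operator of an analytic metric for a short time. We obtain analytic maps $A'_{s,v}$ that are $C^\infty$-close to $A_s+v$.

We check that their complex structures and normals extend analytically over the branch points. There $A'-A_*=|\zeta|^4\psi'$ with $\psi'$ small. Complexifying $\mathbb R^3$, we have
$$dA'=\operatorname{Re}\big(Z\,d(\zeta^2)\big),\qquad Z=Z_0+\bar\zeta^2Z_1,\qquad Z_1=2\psi'+\zeta\psi'_\zeta,$$
where $Z_0\ne0$ is a constant isotropic vector. The normal of $A'$ is that of the plane spanned by $\operatorname{Re}Z$ and $\operatorname{Im}Z$, so it is analytic. Moreover, $\langle Z,Z\rangle$ is divisible by $\bar\zeta^2$. Therefore
$$\frac{|dA'|^2}{|\zeta|^2}=2|Z|^2|d\zeta|^2+2\operatorname{Re}\Big(\frac{\zeta}{\bar\zeta}\,\langle Z,Z\rangle\,d\zeta^2\Big)$$
is an analytic Riemannian metric. Thus $J'$ and $N'$ are analytic and close to $J$ and $N$.

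In (7) we replace $A_s+v$ by $A'_{s,v}$. Near the branch points we use the operator $\bar\partial$ of $A'_{s,v}$, followed by the projection onto $E$. This is a small perturbation of the system, so the implicit function theorem gives a continuous family of solutions close to $F_s$. By (8), $a=b=0$. Each solution satisfies a linear elliptic system with analytic coefficients, and hence it is analytic. ∎

*Proof of Theorem 1.* We first realize the given conformal type by an exact pair, and then we put this pair in general position.

*Step 1: the conformal type.* Let $\mathcal B$ be a small closed coordinate ball in Teichmüller space, centered at the given Riemann surface. Let $g_s$, $s\in\mathcal B$, be a smooth family of metrics on $M$ such that $g_s$ represents $s$. After multiplying by a constant, we may assume that $g_s>|dA_*|^2$.

Let $\Omega$ be a neighbourhood of small area of the union of $\partial D$ and the branch points. Let $0\le\beta\le1$ be a smooth function that vanishes near this union and equals $1$ outside $\Omega$. As in [N], a partition of unity on $\mathcal B\times M$ gives a finite decomposition
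$$\beta^2\big(g_s-|dA_*|^2\big)=\sum_m\eta_{m,s}^2\,dx_m^2,$$
where the $\eta_{m,s}\ge0$ are smooth and supported in coordinate discs that avoid $\partial D$ and the branch points. Splitting each term into many equal ones, we may assume that $|\eta_{m,s}dx_m|\le\delta/2$ in the metric $|dA_*|^2$.

We apply Lemma 11 to each term in turn, starting from the constant family. The hypothesis holds at every stage, because the metrics only increase, up to arbitrarily small errors. We then apply Lemma 12. The result is a continuous family of analytic exact pairs, in which $F_s$ is a full embedding with negative disc $D$. Its conformal structure $J_s$ is as close as we wish, uniformly, to that of
$$(1-\beta^2)|dA_*|^2+\beta^2g_s .$$

The Beltrami coefficient of $J_s$ relative to $g_s$ is thus bounded by a constant less than $1$ that is independent of $\Omega$, and it is arbitrarily small outside $\Omega$. Normalized solutions of the Beltrami equation converge locally uniformly when their coefficients are bounded in this way and converge almost everywhere [LV]. Applying this on the universal cover, we see that the class $[J_s]$ tends to $s$, uniformly on $\mathcal B$, as the area of $\Omega$ and the errors tend to zero.

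By Brouwer's theorem, the continuous map $s\mapsto[J_s]$ then attains the center of $\mathcal B$. We obtain an analytic exact pair $(A,F)$ on the given Riemann surface, where $F$ is a full conformal embedding with a negative disc $D$. After rescaling, $F(M)$ lies in a small ball about $0$.

*Step 2: automorphisms close to the identity.* Let $F'$ be a conformal immersion that is $C^2$-close to $F$. We claim that a conformal automorphism $\sigma$ of $M$, which is close to the identity and preserves the zero set of $\Psi(F')$, is the identity.

For $g\ge2$ the automorphism group is finite. For $g=1$, $\sigma$ is a small translation. The zero set meets $D$, because the winding number is nonzero, and it avoids a fixed collar of $\partial D$. So $\sigma$ preserves a nonempty compact subset of $D$. Lifting to the plane, we see that this is impossible unless $\sigma$ is trivial.

*Step 3: general position.* By Step 2, a Möbius transformation close to the identity that preserves $F(M)$ fixes it pointwise. Since $F$ is full, it is the identity. Hence the Möbius symmetry group of $F(M)$ is countable.

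In the linear model of Möbius geometry, the isometry group of $\mathbb Q^4_c$ is the stabilizer of a nonzero vector in $\mathbb R^{5,1}$. No open piece of the orbit of this vector lies in a proper linear subspace. By Baire's theorem, after moving $F$ by a Möbius transformation close to the identity, we may assume that no nontrivial isometry of $\mathbb Q^4_c$ preserves $F(M)$. By Section 3, $F$ still belongs to an analytic exact pair.

*Step 4: conclusion.* For small $\varepsilon$, Proposition 6 gives a Bonnet pair $f_\pm$ of analytic conformal immersions. They converge smoothly to $F$ as $\varepsilon\to0$, so they are full embeddings.

Suppose that, along a sequence $\varepsilon\to0$, there are isometries $\tau_\varepsilon$ mapping $f_-(M)$ onto $f_+(M)$. By Step 3, $\tau_\varepsilon$ tends to the identity. Then $\sigma_\varepsilon=f_+^{-1}\circ\tau_\varepsilon\circ f_-$ is a conformal automorphism that tends to the identity and preserves the common zero set of $\Psi(f_\pm)$. By Step 2, $\sigma_\varepsilon$ is the identity for small $\varepsilon$. Thus $f_+=\tau_\varepsilon\circ f_-$, which contradicts Proposition 6. ∎
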